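\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\PM}{\mathbb P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Uu}{\mathcal U}
\newcommand{\mult}{\mathcal M}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\Ab}{\mathcal A_b}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

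\title{A short proof of the bulk-edge correspondence\\ with boundary corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the K-theoretic bulk-edge and bulk-interface
correspondences of Kellendonk and Stoiber for unbounded Hamiltonians, including
the correction due to the choice of self-adjoint extension. The original
argument changes the potential and the boundary condition in separate steps.
We change both at once, using a product of four exponentials. This path of
unitaries lifts the Bott loop of the two Fermi projections, and it ends at the
edge unitary divided by the unitary that compares the boundary conditions.
The relative correspondence and the corrected half-space and interface formulas
are special cases of the resulting identity.
\end{abstract}

\tableofcontents

\section{Introduction}

An insulator with non-trivial bulk topology carries conducting states along its
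boundary. For quantum Hall systems the precise statement is Hatsugai's equality
of the bulk and edge conductances \cite{Hatsugai}. Its K-theoretic explanation
\cite{KRS,KSB} starts from an exact sequence of $C^*$-algebras
\begin{equation}\label{eq:SES}
0\to\Ee\to\hA\stackrel{q}{\to}\Ab\to0
\end{equation}
of edge, half-space and bulk observables. The boundary map
$\partial:K_0(\Ab)\to K_1(\Ee)$ should send the class of the Fermi projection to
the class $[\hat H]_1$ of the edge states of a half-space Hamiltonian $\hat H$.

Two things can go wrong for unbounded Hamiltonians. The Fermi projection may fail
to define a class in $K_0(\Ab)$, and the count of edge modes may depend on the
boundary condition \cite{TDV,GJT}. Kellendonk and Stoiber \cite{KS} deal with
both by working with pairs of operators.

\begin{definition}[\cite{KS}]\label{def:comparable}
Let $H,H'$ be self-adjoint operators affiliated to a $C^*$-algebra with a closed
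ideal $\Ii$. They are \emph{$\Ii$-comparable} if $f(H)-f(H')\in\Ii$ for every
$f\in C([-\infty,\infty])$. They are \emph{locally $\Ii$-comparable} if this
holds for every $f\in C_c(\Delta)$, where $\Delta$ is some open interval
around $0$.
\end{definition}

A comparable pair of invertible operators has a class $[H,H']_0\in K_0(\Ii)$, and
a locally comparable pair has a class $[H,H']_1\in K_1(\Ii)$; see
Section~\ref{ssec:classes}. The theory of \cite{KS} rests on two identities in
$K_1(\Ee)$, Theorems~1.6 and~1.7 there:
\begin{align}
[\hat H,\hat H']_1&=\partial[q(\hat H),q(\hat H')]_0,\label{eq:rel}\\
[\mathring D_u,\mathring D_v]_1&=[1+uv^*-vv^*]_1.\label{eq:ext}
\end{align}
The first concerns $\hA$-comparable operators which are invertible in the bulk.
The second concerns self-adjoint extensions of a symmetric operator $\mathring D$
whose von Neumann unitaries satisfy $u-v\in\Ee$. The main results, Theorems~4.13
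and~4.15 there, are the corrected correspondences for a half-space and for an
interface:
\begin{align}
[\mathring D_u+\hat V]_1
 &=\partial_+[D+V,D]_0+[\mathring D_{u_0}]_1+[1+uu_0^*-u_0u_0^*]_1,
 \label{eq:half}\\
[\mathring D_u+\hat V]_1
 &=\partial_+[D+V_+,D+V_-]_0+[1+uu_T^*-u_Tu_T^*]_1.\label{eq:interface}
\end{align}
Here $D$ is the kinetic term in the bulk, $\hat V$ is a bounded potential with
bulk limits $V$ or $V_\pm$, and $\partial_+$ is the boundary map of the positive
half-space. The unitary $u_0$ is a reference boundary condition and $u_T$ is the
transparent matching condition. Formula \eqref{eq:interface} extends Bal's
bulk-difference correspondence \cite{Bal19} to sharp interfaces.

We prove all four statements under their original hypotheses. The formulas
\eqref{eq:rel}, \eqref{eq:half} and \eqref{eq:interface} come from one identity,
which appears below as Theorem~\ref{th:main}.

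\begin{theorem}
Let $\hat H,\hat H',\hat D,\hat D'$ be self-adjoint and affiliated to $\hA$.
Suppose that $\hat H$ is $\hA$-comparable to $\hat D$, that $\hat H'$ is
$\hA$-comparable to $\hat D'$, and that $\hat D,\hat D'$ are locally
$\Ee$-comparable with $q(\hat D)=q(\hat D')$. If $H=q(\hat H)$ and
$H'=q(\hat H')$ are invertible, then
$$[\hat H,\hat H']_1=\partial[H,H']_0+[\hat D,\hat D']_1.$$
\end{theorem}

To see why, take a continuous function $\Theta$ which switches from $-1$ to $1$
inside the bulk gap, and consider
$$w_s=e^{i\pi s\Theta(\hat H)}\,e^{-i\pi s\Theta(\hat H')}\,
      e^{i\pi s\Theta(\hat D')}\,e^{-i\pi s\Theta(\hat D)},\qquad 0\le s\le1.$$
Modulo $\hA$ the inner two factors cancel, and then so do the outer two. In the
bulk the last two factors cancel, and the first two form the Bott loop of the
Fermi projections. Hence $w_1$ represents $\partial[H,H']_0$. By definition it
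also represents $[\hat H,\hat H']_1-[\hat D,\hat D']_1$.

The bulk operator $q(\hat D)$ cancels out, so it needs no spectral gap. Three
parts of the original proof are no longer needed.
\begin{enumerate}
\item The exact sequence of pair algebras and the computation of its boundary map
\cite[Proposition~3.10]{KS}, which involve lifting multipliers. We keep only the
split sequence that defines $[H,H']_0$.
\item The invariance of the class \eqref{eq:ext} under adding a potential, proved
by resolvent expansions and a homotopy in \cite[Propositions~3.19 and~3.20]{KS}.
The case used for \eqref{eq:interface} is now a consequence of the theorem.
\item The detour through an invertible kinetic term on both sides of an
interface. It requires the addition rule for relative classes and the behaviour
of Wiener--Hopf extensions under a change of orientation.
\end{enumerate}
Our only estimate is the bound $\|V\|t^{-2}$ on a difference of resolvents, in
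Lemma~\ref{lem:perturb}. No result of \cite{KS} is used in the proofs.

The framework and the four statements are due to Kellendonk and Stoiber. So is the
brief homotopy behind \eqref{eq:ext}, which we repeat in
Proposition~\ref{prop:class}. Describing $\partial$ by lifting Bott loops is
textbook material \cite{Bla,RLL}, and the extension theory of affiliated
operators goes back to \cite{WN}. What we add is the path $w$ and the
four-operator identity. Cayley transforms are applied to boundary maps in
\cite{BKR}, and indices of families of self-adjoint extensions are studied in
\cite{Ivanov,Prokhorova}. More recently, Martinian and Stoiber \cite{MS} have used
relative classes for domain walls, where no boundary condition occurs. Bal
\cite{Bal26} obtains numerical counterparts of \eqref{eq:half} and
\eqref{eq:interface} for elliptic operators in two dimensions by means of Maslov
indices.

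Section~\ref{sec:mult} contains the operator theory and Section~\ref{sec:K} the
K-theoretic argument. The half-space and interface formulas are read off in
Section~\ref{sec:app}.

\section{Unbounded multipliers and their comparison}\label{sec:mult}

\subsection{Affiliated operators}

Our $C^*$-algebras act faithfully and non-degenerately on Hilbert spaces and are
otherwise arbitrary. In particular one may tensor them with $M_N(\CM)$ or with
the compact operators, which covers matrix-valued Hamiltonians. We write
$\mult(\Aa)$ for the multiplier algebra. Every closed ideal of $\Aa$ is also an
ideal of $\mult(\Aa)$.

A closed densely defined operator $T$ is \emph{affiliated} to $\Aa$, or an
\emph{$\Aa$-multiplier}, if $T(1+T^*T)^{-1/2}\in\mult(\Aa)$ and
$(1+T^*T)^{-1/2}\Aa$ is dense in $\Aa$. We use the following basic properties
\cite{W,Lance}, in which $H$ is self-adjoint, $f\in C_b(\RM)$ and
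$V=V^*\in\mult(\Aa)$.
\begin{enumerate}
\item[(A1)] $H$ is an $\Aa$-multiplier if and only if $(H+i)^{-1}\in\mult(\Aa)$
and $(H+i)^{-1}\Aa$ is dense in $\Aa$. In that case $f(H)\in\mult(\Aa)$, and $H+V$
is a self-adjoint $\Aa$-multiplier.
\item[(A2)] A homomorphism $\varphi:\Aa\to\Bb$ with $\varphi(\Aa)\Bb$ dense in
$\Bb$ extends to bounded and unbounded multipliers, with
$\varphi(f(H))=f(\varphi(H))$ and $\varphi(H+V)=\varphi(H)+\varphi(V)$.
\end{enumerate}
In particular $q$ extends to $\mult(\hA)$. The kernel of the extension is usually
larger than $\Ee$, but
\begin{equation}\label{eq:cap}
\hA\cap\Ker q=\Ee.
\end{equation}
A self-adjoint $\Aa$-multiplier $H$ is \emph{resolvent-affiliated} if
$(H+i)^{-1}\in\Aa$, or equivalently if $f(H)\in\Aa$ for all $f\in C_0(\RM)$.
Invertible always means boundedly invertible.

\subsection{Bounded perturbations}

For a closed ideal $\Ii$, the functions $f\in C_b(\RM)$ with $f(H)-f(H')\in\Ii$
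form a unital $C^*$-algebra. By the Stone--Weierstrass theorem it contains
$C_0(\RM)$ once it contains $(x+i)^{-1}$, and it contains $C([-\infty,\infty])$
once it contains $\arctan$. The next lemma is known, and is usually derived from
an integral formula for bounded transforms \cite[Lemma~2.7]{CP}. With the
arctangent the resolvent identity suffices.

\begin{lemma}\label{lem:perturb}
Let $D$ be a resolvent-affiliated self-adjoint $\Aa$-multiplier and
$V=V^*\in\mult(\Aa)$. Then $D+V$ is resolvent-affiliated and $\Aa$-comparable
to $D$.
\end{lemma}

\begin{proof}
For $t\ge1$ the operator
$$R_t=(D+V+it)^{-1}-(D+it)^{-1}=-(D+V+it)^{-1}V(D+it)^{-1}$$
lies in $\Aa$, is norm-continuous in $t$ and has norm at most $\|V\|t^{-2}$.
Taking $t=1$ gives the first claim. The functions
$\int_1^n\re(x+it)^{-1}dt=\arctan x-\arctan(x/n)$ converge boundedly and pointwise
to $\arctan x$. Taking strong limits in the functional calculus gives
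$$\arctan(D+V)-\arctan(D)=\int_1^\infty\re R_t\,dt,$$
and this integral converges in the norm of $\Aa$.
\end{proof}

\subsection{Von Neumann unitaries}

Let $\mathring D$ be a closed densely defined symmetric operator, and let $e_\pm$
be the projection onto $\Ker(\mathring D^*\pm i)$. The Cayley transform of
$\mathring D$ is the partial isometry $c$ with
$c(\mathring D+i)\psi=(\mathring D-i)\psi$, $c^*c=1-e_-$ and $cc^*=1-e_+$. A
\emph{von Neumann unitary} is a partial isometry $u$ with $u^*u=e_-$ and
$uu^*=e_+$. By von Neumann's theorem \cite[Section~X.1]{RS}, these correspond
bijectively to the self-adjoint extensions $\mathring D_u$ through
\begin{equation}\label{eq:cayley}
\Cc(\mathring D_u)=1-2i(\mathring D_u+i)^{-1}=c+u,
\qquad \Cc(x)=\frac{x-i}{x+i}.
\end{equation}

\begin{proposition}[\cite{WN,Lance}]\label{prop:param}
If $\mathring D$ is a symmetric $\Aa$-multiplier, then $\mathring D_u$ is an
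$\Aa$-multiplier if and only if $u\in\mult(\Aa)$.
\end{proposition}

\begin{proof}
The multiplier $\rho=(1+\mathring D^*\mathring D)^{-1/2}$ has the domain of
$\mathring D$ as its range. Since $\mathring D$ is symmetric, the multipliers
$z_\pm=(\mathring D\pm i)\rho$ are isometries onto $\Ran(\mathring D\pm i)$. Hence
$c=z_-z_+^*\in\mult(\Aa)$. By \eqref{eq:cayley}, $(\mathring D_u+i)^{-1}$ is a
multiplier exactly when $u$ is one. The density condition in (A1) then holds
because $\rho=(\mathring D_u+i)^{-1}z_+$ and $\rho\Aa$ is dense.
\end{proof}

\section{K-theory}\label{sec:K}

Write $\Aa^\sim$ for $\Aa$ with a unit adjoined, $\Uu(\Aa)$ for the group of
unitaries in $1+\Aa$, and $S\Aa=C_0((0,1),\Aa)$. Elements of $\Uu(S\Aa)$ are loops
in $\Uu(\Aa)$ based at $1$. The \emph{Bott loop} of two projections $p,p'$ is
$$\ell_s(p,p')=e^{-2\pi isp}\,e^{2\pi isp'},\qquad 0\le s\le1.$$
We need three textbook facts \cite{RLL}.
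\begin{enumerate}
\item[(K1)] The functors $K_0$, $K_1$ and $S$ preserve split exact sequences, and
$S$ preserves surjections.
\item[(K2)] There is a natural homomorphism $\beta:K_0(\Aa)\to K_1(S\Aa)$ such
that $\beta([g]_0-[g']_0)=[\ell(g,g')]_1$ for all projections
$g,g'\in M_n(\Aa^\sim)$ with $g-g'\in M_n(\Aa)$.
\item[(K3)] If $\Aa\to\Bb$ is a surjective homomorphism, every element of the
identity component of $\Uu(\Bb)$ lifts to $\Uu(\Aa)$.
\end{enumerate}
We do not need that $\beta$ is bijective.

Each class in $K_0(\Ab)$ has the form $[g]_0-[g_0]_0$, with a projection
$g\in M_n(\Ab^\sim)$ and its scalar part $g_0$. The boundary map of \eqref{eq:SES}
is given by
\begin{equation}\label{eq:boundary}
\partial([g]_0-[g_0]_0)=[e^{-2\pi i\hat g}]_1,
\end{equation}
where $\hat g\in M_n(\hA^\sim)$ is any self-adjoint lift of $g$. The sign is that
of \cite[Section~12.2]{RLL} and \cite[Proposition~3.10]{KS}.

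\subsection{Relative classes}\label{ssec:classes}

We recall the definitions from \cite{KS}. Let $\PM$ be the algebra of pairs
$(a,a')$ in $\mult(\Ab)$ with $a-a'\in\Ab$. The map $\kappa(a)=(a,0)$ and the
second coordinate form an exact sequence
\begin{equation}\label{eq:split}
0\to\Ab\stackrel{\kappa}{\to}\PM\to\mult(\Ab)\to0,
\end{equation}
which is split by the diagonal. By (K1), a projection $(p,p')\in\PM$ determines a
unique class $[p,p']_0\in K_0(\Ab)$ with
\begin{equation}\label{eq:pairclass}
\kappa_*[p,p']_0=[(p,p')]_0-[(p',p')]_0.
\end{equation}
For invertible $\Ab$-comparable $H,H'$ one applies this to the Fermi projections:
$$[H,H']_0=[P_{\le0}(H),P_{\le0}(H')]_0.$$

Given an open interval $\Delta\ni0$, call a continuous function
$\Theta:\RM\to\RM$ \emph{$\Delta$-normalizing} if it equals the sign function
outside a compact subset of $\Delta$. Then $1+e^{i\pi\Theta}\in C_c(\Delta)$. If
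$\hat H,\hat H'$ are locally $\Ee$-comparable on $\Delta$, one may therefore set
$$[\hat H,\hat H']_1
 =[e^{i\pi\Theta(\hat H)}e^{-i\pi\Theta(\hat H')}]_1\in K_1(\Ee).$$
The admissible $\Theta$ form a convex set, so the class does not depend on
$\Theta$, nor on $\Delta$.

If $f(\hat H)\in\Ee$ for all $f\in C_c(\Delta)$, then $\hat H$ has a class of its
own, $[\hat H]_1=[-e^{i\pi\Theta(\hat H)}]_1$. By \eqref{eq:cap} this happens
whenever $\hat H$ is resolvent-affiliated and $q(\hat H)$ is invertible. The class
is zero if $\hat H$ itself is invertible. When both single classes exist,
$[\hat H,\hat H']_1=[\hat H]_1-[\hat H']_1$.

\subsection{Boundary maps by path lifting}

The usual description of $\partial$ as the endpoint of a lifted Bott loop remains
valid for pairs of multiplier projections.

\begin{lemma}\label{lem:lift}
Let $p,p'\in\mult(\Ab)$ be projections with $p-p'\in\Ab$. Let
$(w_s)_{s\in[0,1]}$ be a norm-continuous path in $\Uu(\hA)$ with $w_0=1$ and
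$q(w_s)=\ell_s(p,p')$. Then $w_1\in\Uu(\Ee)$ and $[w_1]_1=\partial[p,p']_0$.
\end{lemma}

\begin{proof}
The first claim holds because $q(w_1)=1$. Write $[p,p']_0=[g]_0-[g_0]_0$ as in
\eqref{eq:boundary}. Applying $\beta$ to \eqref{eq:pairclass} gives
$$(S\kappa)_*[\ell(g,g_0)]_1=[(\ell(p,p'),1)]_1=(S\kappa)_*[\ell(p,p')]_1.$$
Since $(S\kappa)_*$ is injective by (K1), the two Bott loops have the same class.

The path $y_s=e^{-2\pi is\hat g}e^{2\pi isg_0}$ in $\Uu(M_n(\hA))$ lifts
$\ell(g,g_0)$, and $[y_1]_1=\partial[p,p']_0$ by \eqref{eq:boundary}. After
padding $w$ and $y$ with identity matrices to a large common size $m$, the loop
$q(wy^*)$ is null-homotopic. By (K3) it lifts to a loop $x\in\Uu(SM_m(\hA))$. Then
$w_sy_s^*x_s^*$ is a path in $\Uu(M_m(\Ee))$ from $1$ to $w_1y_1^*$, so
$[w_1]_1=[y_1]_1$.
\end{proof}

\subsection{The relative correspondence with a correction}

\begin{theorem}\label{th:main}
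Given \eqref{eq:SES}, let $\hat H,\hat H',\hat D,\hat D'$ be self-adjoint
$\hA$-multipliers such that
\begin{enumerate}
\item[(a)] each of the pairs $\hat H,\hat D$ and $\hat H',\hat D'$ is
$\hA$-comparable;
\item[(b)] $\hat D,\hat D'$ are locally $\Ee$-comparable and
$q(\hat D)=q(\hat D')$.
\end{enumerate}
Then $H=q(\hat H)$ and $H'=q(\hat H')$ are $\Ab$-comparable. If they are
invertible, then $\hat H,\hat H'$ are locally $\Ee$-comparable and
$$[\hat H,\hat H']_1=\partial[H,H']_0+[\hat D,\hat D']_1\;\in K_1(\Ee).$$
\end{theorem}

\begin{proof}
Applying $q$ to (a) shows that $H$ and $H'$ are both $\Ab$-comparable to
$q(\hat D)=q(\hat D')$, hence to each other. Suppose they are invertible. Choose
an interval $\Delta$ for (b) which avoids their spectra. For $f\in C_c(\Delta)$,
the difference $f(\hat H)-f(\hat H')$ lies in $\hA$ by (a) and (b), and $q$
annihilates it. By \eqref{eq:cap} it lies in $\Ee$.

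Let $\Theta$ be $\Delta$-normalizing and put
$$w_s=e^{i\pi s\Theta(\hat H)}\,e^{-i\pi s\Theta(\hat H')}\,
      e^{i\pi s\Theta(\hat D')}\,e^{-i\pi s\Theta(\hat D)}.$$
This is a norm-continuous path of unitaries in $\mult(\hA)$ with $w_0=1$. Modulo
$\hA$ we have $\Theta(\hat H')=\Theta(\hat D')$ and
$\Theta(\hat H)=\Theta(\hat D)$, so $w_s\in\Uu(\hA)$. Under $q$ the last two
factors cancel by (b). Moreover $\Theta(H)=1-2p$ and $\Theta(H')=1-2p'$ for the
Fermi projections $p,p'$, so $q(w_s)=\ell_s(p,p')$. Lemma~\ref{lem:lift} gives
\[
\partial[H,H']_0=[w_1]_1=[\hat H,\hat H']_1-[\hat D,\hat D']_1.\qedhere
\]
\end{proof}

The choice $\hat D=\hat D'=\hat H'$ yields \cite[Theorems~1.6 and~3.15]{KS}.

\begin{corollary}[Relative bulk-edge correspondence]
If the self-adjoint $\hA$-multipliers $\hat H,\hat H'$ are $\hA$-comparable, then
$H=q(\hat H)$ and $H'=q(\hat H')$ are $\Ab$-comparable. If $H,H'$ are also
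invertible, then $\hat H,\hat H'$ are locally $\Ee$-comparable and
$[\hat H,\hat H']_1=\partial[H,H']_0$.
\end{corollary}

\subsection{The class of two self-adjoint extensions}

It remains to express $[\hat D,\hat D']_1$ through von Neumann unitaries. Together
with Proposition~\ref{prop:param}, the following is \cite[Theorem~1.7]{KS}.

\begin{proposition}\label{prop:class}
Let $\mathring D$ be a symmetric $\hA$-multiplier with von Neumann unitaries
$u,v\in\mult(\hA)$. If one of the operators
$$\Cc(\mathring D_u)-\Cc(\mathring D_v),\qquad
(\mathring D_u+i)^{-1}-(\mathring D_v+i)^{-1},\qquad u-v$$
lies in $\Ee$, then all three do. In that case $\mathring D_u,\mathring D_v$ are
locally $\Ee$-comparable and
$$[\mathring D_u,\mathring D_v]_1
 =[\Cc(\mathring D_u)\Cc(\mathring D_v)^*]_1=[1+uv^*-e_+]_1.$$
\end{proposition}

\begin{proof}
By \eqref{eq:cayley} the three operators are non-zero multiples of one another.
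If they lie in $\Ee$, then so does $f(\mathring D_u)-f(\mathring D_v)$ for every
$f\in C_0(\RM)$. Hence
$e^{i\pi\Theta(\mathring D_u)}e^{-i\pi\Theta(\mathring D_v)}\in\Uu(\Ee)$ for every
continuous real $\Theta$ with limits $\pm1$ at $\pm\infty$. Deform a
$\Delta$-normalizing function linearly into $\frac2\pi\arctan$. Since
$e^{2i\arctan x}=-\Cc(x)$, this proves the first equality. The second holds because
$(c+u)(c+v)^*=cc^*+uv^*=1-e_++uv^*$.
\end{proof}

\section{Applications to half-spaces and interfaces}\label{sec:app}

Both geometries are instances of one formula.

\begin{corollary}\label{cor:both}
Given \eqref{eq:SES}, let $\mathring D$ be a symmetric $\hA$-multiplier with
resolvent-affiliated self-adjoint extensions $\mathring D_u,\mathring D_v$ such
that $q(\mathring D_u)=q(\mathring D_v)=D$. Let $\hat V,\hat V'\in\mult(\hA)$ be
self-adjoint, with images $V,V'$ under $q$. If $D+V$ and $D+V'$ are invertible,
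then
$$[\mathring D_u+\hat V]_1-[\mathring D_v+\hat V']_1
 =\partial[D+V,D+V']_0+[1+uv^*-vv^*]_1.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to $\hat D=\mathring D_u$, $\hat D'=\mathring D_v$,
$\hat H=\hat D+\hat V$ and $\hat H'=\hat D'+\hat V'$. Lemma~\ref{lem:perturb}
gives (a). It also shows that $\hat H,\hat H'$ are resolvent-affiliated, so their
single classes exist. The resolvents of $\hat D$ and $\hat D'$ differ by an
element of $\hA\cap\Ker q=\Ee$. Proposition~\ref{prop:class} therefore gives (b)
and identifies the last term.
\end{proof}

By Lemma~\ref{lem:perturb}, applied with $\pm\hat V$, it makes no difference
whether resolvent-affiliation is required of $\mathring D_u$ or of
$\mathring D_u+\hat V$.

\subsection{Half-spaces}

Let $0\to\Ee_+\to\hA_+\to\Ab\to0$ be the sequence of the positive half-space, with
boundary map $\partial_+$. The setting of \cite[Section~4.4]{KS} is the following.
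An invertible bulk operator $D$ is restricted to a symmetric $\hA_+$-multiplier
$\mathring D$. The Hamiltonians are $\hat H_{\hat V,u}=\mathring D_u+\hat V$, where
the extension $\mathring D_u$ has bulk operator $D$ and
$\hat V=\hat V^*\in\mult(\hA_+)$ has bulk image $V$.

\begin{theorem}[{\cite[Theorem~4.13]{KS}}]
Suppose that $D+V$ is invertible and that $\hat H_{\hat V,u}$ and
$\hat H_{\hat V,u_0}$ are resolvent-affiliated to $\hA_+$. Then, in $K_1(\Ee_+)$,
$$[\hat H_{\hat V,u}]_1
 =\partial_+[D+V,D]_0+[\mathring D_{u_0}]_1+[1+uu_0^*-u_0u_0^*]_1.$$
\end{theorem}

\begin{proof}
Take $v=u_0$ and $\hat V'=0$ in Corollary~\ref{cor:both}.
\end{proof}

\begin{remark}
The formula only makes sense for extensions with the same bulk operator. Indeed,
its last term requires $\Cc(\mathring D_u)\Cc(\mathring D_{u_0})^*\in1+\Ee_+$, and
then the two Cayley transforms agree in the bulk.
\end{remark}

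\subsection{Interfaces}

An interface is described by an exact sequence
\begin{equation}\label{eq:SESi}
0\to\Ee\to\hA_i\xrightarrow{(q_+,q_-)}\Ab\oplus\Ab\to0
\end{equation}
in which $\Ab$ is also a subalgebra of $\hA_i$, with $\Ab\hA_i$ dense in $\hA_i$
and with $q_\pm$ equal to the identity on $\Ab$. By (A2) every bulk Hamiltonian is
thus an interface Hamiltonian, with the same medium on both sides. In \cite{KS}
these algebras are the twisted crossed products
$$\Ab=C(\Omega)\rtimes\RM^d,\qquad
\hA_i=C(\Omega\times[-\infty,\infty])\rtimes\RM^d$$
over a compact space $\Omega$. The maps $q_\pm$ evaluate at $\pm\infty$, and the
inclusion comes from the functions which are constant in the second variable.

The half-space algebra $\hA_+$ may be any $C^*$-subalgebra of $\hA_i$ which $q_-$
annihilates and $q_+$ maps onto $\Ab$. The choice made in \cite{KS} is the
compression of $\hA_i$ to $x_d>0$. We regard $\partial_+$ as a map into $K_1(\Ee)$
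through $\Ee_+=\hA_+\cap\Ee\subset\Ee$. A lift of $g$ over $\hA_+$ is a lift of
$(g,g_0)$ over $\hA_i$. By \eqref{eq:boundary}, the boundary map of
\eqref{eq:SESi} therefore satisfies
\begin{equation}\label{eq:plus}
\partial(\xi,0)=\partial_+\xi,\qquad \xi\in K_0(\Ab).
\end{equation}

\begin{theorem}[{\cite[Theorem~4.15]{KS}}]
Let $\mathring D$ be a symmetric $\hA_i$-multiplier with a self-adjoint extension
$D=\mathring D_{u_T}$ which is resolvent-affiliated to $\Ab$. Let
$\hat V=\hat V^*\in\mult(\hA_i)$ and $V_\pm=q_\pm(\hat V)$. Suppose that
$\hat H_{\hat V,u}=\mathring D_u+\hat V$ is resolvent-affiliated to $\hA_i$ and has
invertible bulk operators $q_\pm(\hat H_{\hat V,u})=D+V_\pm$. Then, in $K_1(\Ee)$,
$$[\hat H_{\hat V,u}]_1=\partial_+[D+V_+,D+V_-]_0+[1+uu_T^*-u_Tu_T^*]_1.$$
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:both} to \eqref{eq:SESi} with $v=u_T$ and $\hat V'=V_-$.
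The reference operator $\mathring D_{u_T}+V_-=D+V_-$ is invertible, so its edge
class vanishes. Its bulk operator on the negative side agrees with that of
$\hat H_{\hat V,u}$. The relative bulk class is therefore
$([D+V_+,D+V_-]_0,\,0)$, and \eqref{eq:plus} completes the proof.
\end{proof}

\begin{remark}
The displayed statement of \cite[Theorem~4.15]{KS} lists the two bulk operators in
the opposite order, and omits the summand $1$ which makes the last representative
unitary. The order above belongs to the convention \eqref{eq:boundary}. It is the
order reached in the last line of the proof in \cite{KS}, and the one used there
for the Dirac operator.
\end{remark}

\begin{remark}
No gap was assumed for $D$ in the interface theorem, so $D$ may be the massless
Dirac operator with the whole mass term placed in $\hat V$. Also, taking
$\hat V'=\hat V$ in Corollary~\ref{cor:both} gives
$$[\mathring D_u+\hat V]_1-[\mathring D_v+\hat V]_1=[1+uv^*-vv^*]_1.$$
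Thus the effect of changing the boundary condition does not depend on the
potential. This is the fact from which the original proof of the interface formula
starts.
\end{remark}

\end{document}
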